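\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{cite}

\newcommand{\skel}[1]{^{(#1)}}
\newcommand{\dom}{\mathop{\boldsymbol d}}
\newcommand{\ran}{\mathop{\boldsymbol r}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\inv}{^{-1}}
\newcommand{\wh}{\widehat}
\newcommand{\G}{\mathscr G}
\newcommand{\OO}{\mathcal O}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\numberwithin{equation}{section}

\title[Skew inverse semigroup rings with non-unital ideals]{Skew inverse semigroup rings with non-unital ideals as \'etale groupoid convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
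\keywords{\'etale groupoids, inverse semigroups, sheaves of rings, s-unital ideals}

\begin{document}

\begin{abstract}
Let an inverse semigroup $S$ act on a ring $A$ by isomorphisms between ideals. Gon\c{c}alves and Steinberg realized $A\rtimes S$ as a groupoid convolution algebra with coefficients in a sheaf of rings, provided that the ideals are unital. We remove this hypothesis. If the ideals have local units, or are merely left s-unital, then $A\rtimes S$ is the convolution algebra of an \'etale groupoid acting partially on a sheaf of rings. The groupoid depends only on $S$, and its unit space is locally compact, Hausdorff and of dimension at most one. The isomorphism respects the diagonal and the homogeneous components. For such isomorphisms, we show that the dimension cannot be lowered to zero, that the action on the sheaf cannot be made global, and that s-unital ideals cannot be replaced by idempotent ones.
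\end{abstract}

\maketitle

\section{Introduction}

Skew inverse semigroup rings and convolution algebras of \'etale groupoids are two ways of building a ring out of partial symmetries. A ring of the first kind is given by generators and relations. A ring of the second kind consists of functions, so its elements have values and supports. Passing from the first description to the second makes geometric arguments available, as in the description of ideals by induced modules in~\cite{CGS}.

For actions on rings of locally constant functions, this passage leads to the Steinberg algebras of~\cite{St10}. It was worked out in~\cite{BG,CB,Dem}, following the $C^*$-algebraic theory of~\cite{Pat,Exel}. Gon\c{c}alves and Steinberg~\cite{GS} treated non-commutative coefficients. They define $A\rtimes S$ for an action by isomorphisms $\alpha_s\colon D_{s^*}\to D_s$ between ideals with local units, and call the action \emph{spectral} if every $D_s$ has an identity. Their main theorem~\cite[Theorem~9.5]{GS} says that, for a spectral action, $A\rtimes S$ is the convolution algebra of an ample groupoid with coefficients in a sheaf of unital rings. The identities of the $D_s$ are central idempotents of $A$, and the unit space is the Pierce spectrum~\cite{Pierce}. Central elements play the same role in the later work of de Castro, Gon\c{c}alves and Steinberg~\cite{CGS}, which also covers the complex algebra $C_c(\G)$, in Bice's duality for ample ringoid bundles~\cite{Bice}, and in the crossed products of~\cite{St26}. For $C^*$-algebras see Quigg and Sieben~\cite{QS}. However, an ideal with local units, such as the ring of finitary matrices, may contain no non-zero central element. In the $C^*$-setting this difficulty has been met by admitting non-Hausdorff unit spaces~\cite{BEM,BM}. We know of no earlier realization as a convolution algebra that covers all actions with local units.

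In this paper we give such a realization, and we keep the unit space Hausdorff. To each inverse semigroup $S$ we attach an \'etale groupoid $\G(S)$ whose unit space is locally compact, Hausdorff and of dimension at most one. Our main result, Theorem~\ref{t:main}, states that for \emph{every} action of $S$ with left s-unital ideals there is a sheaf of rings $\OO$, on which $\G(S)$ acts partially, such that
\[A\rtimes S\cong \Gamma_c(\G(S),\OO).\]
Here $A$ corresponds to the sections supported on the unit space, and $D_s\delta_s$ to the sections supported on the bisection determined by $s$. For spectral actions one gets back the theorem of~\cite{GS}. In general the statement differs from that theorem in two ways: the groupoid need not be ample, and its arrows act between ideals of the stalks. We prove that both changes are forced, even for finite $S$ and unital $A$.

Sections~\ref{s:prelim} and~\ref{s:skew} fix notation and contain the ring theory that we need. In Section~\ref{s:conv} we define convolution algebras for partial actions on sheaves, by combining the definition in~\cite{GS} with the partial groupoid actions of Bagio and Paques~\cite{BP}. Related constructions are Crainic's crossed products by c-soft sheaves~\cite{Cr} and Cordeiro's sectional algebras~\cite{Cor}.

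The groupoid $\G(S)$ is built in Section~\ref{s:weights} by attaching edges to Paterson's universal groupoid~\cite{Pat}, and the sheaf is built in Section~\ref{s:sheaf}. Replacing an order relation by an interval is a classical device; see McCord~\cite{McC} and, in connection with sheaf representations, Kennison and Ledbetter~\cite{KL}. Our sheaf is not soft. Its sections are constant along the edges, and this records how $A$ is glued from the ideals $D_e$ and their quotients. Section~\ref{s:main} proves the main theorem. The principal difficulty there is surjectivity, since no partitions of unity are available.

In Section~\ref{s:sharp} we show that the conclusion of~\cite{GS}, in its original form, holds exactly when the ideals have central local units. We then give three examples that delimit the main theorem.

\section{Inverse semigroups and \'etale groupoids}\label{s:prelim}

\subsection{Inverse semigroups}
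Throughout, $S$ is an inverse semigroup, $E$ is its semilattice of idempotents and $\leq$ is its natural partial order~\cite{Lawson}. A \emph{filter} is a non-empty set $y\subseteq E$ such that $ef\in y$ if and only if $e,f\in y$. We allow $y=E$. The set of filters is denoted by $\wh E$. For $y\in\wh E$ put
\[S_y=\{s\in S\mid s^*s\in y\},\qquad s\cdot y=\{e\in E\mid s^*es\in y\}\quad (s\in S_y).\]
Then $s\cdot y$ is a filter containing $ss^*$. We write $s\sim_y t$ if $s$ and $t$ have a common lower bound in $S_y$. This is an equivalence relation on $S_y$, and $s\sim_y t$ implies $s\cdot y=t\cdot y$.

\begin{Def}
A pair of filters $x\subseteq y$ is \emph{admissible} if $s\cdot x=t\cdot x$ for all $s,t\in S_x$ with $s\sim_y t$.
\end{Def}

\subsection{\'Etale groupoids}
As in~\cite{GS}, an \emph{\'etale groupoid} $\G$ has a locally compact Hausdorff unit space $\G\skel 0$, and its domain and range maps $\dom,\ran\colon\G\skel 1\to\G\skel 0$ are local homeomorphisms. The arrow space $\G\skel 1$ need not be Hausdorff, but open bisections are. The groupoid is \emph{ample} if $\G\skel 0$ has a basis of compact open sets.

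Suppose that $S$ acts on a locally compact Hausdorff space $X$ by homeomorphisms $X_{s^*s}\to X_{ss^*}$, $w\mapsto s\cdot w$, between open sets that cover $X$. The \emph{groupoid of germs} $S\ltimes X$ is an \'etale groupoid with unit space $X$; see~\cite[Section~4]{Exel}. Its arrows are the germs $[s,w]\colon w\to s\cdot w$, where $[s,w]=[t,w]$ if $w\in X_{u^*u}$ for some $u\leq s,t$. It is covered by the open bisections $U(s)=\{[s,w]\mid w\in X_{s^*s}\}$. These satisfy $U(s)U(t)=U(st)$, $U(s)\inv=U(s^*)$ and $U(e)=X_e$ for $e\in E$. For $w\in X_{ss^*}$, let $\gamma_s(w)$ be the arrow of $U(s)$ with \emph{range} $w$. Then
\begin{equation}\label{eq:germ}
\gamma_s(w)\in U(t)\iff w\in X_{uu^*}\ \text{for some}\ u\leq s,t.
\end{equation}

\section{Skew inverse semigroup rings}\label{s:skew}

Rings need not be unital. An \emph{action} of $S$ on a ring $A$ is a homomorphism $s\mapsto\alpha_s$ into the partial bijections of $A$ such that each $\alpha_s\colon D_{s^*}\to D_s$ is a ring isomorphism between ideals of $A$. We always assume that $A=\sum_{e\in E}D_e$ and that $D_s^2=D_s$. One has $D_s=D_{ss^*}$, $D_e\cap D_f=D_{ef}$, and $\alpha_s(D_e)=D_{ses^*}$ for $e\leq s^*s$. Since $\alpha_s$ extends $\alpha_u$ when $u\leq s$, we also have
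\begin{equation}\label{eq:restrict}
\alpha_u(d)\alpha_s(a)=\alpha_u(da)\qquad (u\leq s,\ d\in D_{u^*},\ a\in D_{s^*}).
\end{equation}

Give $\bigoplus_{s\in S}D_s\delta_s$ the product
\[(a\delta_s)(b\delta_t)=\alpha_s(\alpha_{s^*}(a)b)\delta_{st},\]
which is associative because the ideals are idempotent (cf.~\cite{DE}). The elements $a\delta_u-a\delta_s$ with $u\leq s$ and $a\in D_u$ additively span an ideal (cf.~\cite[Lemma~2.3]{BGOR}). The quotient is the \emph{skew inverse semigroup ring} $A\rtimes S$. We keep the notation $a\delta_s$ in the quotient, and we call $\sum_{e\in E}D_e\delta_e$ the \emph{diagonal}. The additive map $a\delta_s\mapsto a$ is well defined on $A\rtimes S$, so $a\delta_s=0$ only if $a=0$.

\begin{Def}
The action is \emph{left s-unital} if $a\in D_ea$ for all $e\in E$ and $a\in D_e$.
\end{Def}

This includes all actions on ideals with local units. For the rest of this section we fix a left s-unital action. For $F\subseteq E$ put $D_F=\sum_{e\in F}D_e$, with $D_\emptyset=0$. Expressions such as $1-v$ are read in the unitization of $A$. The first lemma is essentially due to Tominaga~\cite{Tom}.

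\begin{Lemma}\label{l:units}
Let $M$ be a left $A$-module and $m_1,\ldots,m_n\in D_FM$. Then there is $v\in D_F$ with $vm_i=m_i$ for all $i$. In particular, $D_F\cap J=D_FJ$ for every ideal $J$ of $A$.
\end{Lemma}
\begin{proof}
Let $T$ be the set of products $dm$ with $m\in M$ and $d\in D_e$ for some $e\in F$. Each element of $T$ is annihilated by some $1-v$ with $v\in D_F$, and $T$ is stable under all such $1-v$. By induction, each finite subset of $T$ is annihilated by a product $(1-v_k)\cdots(1-v_1)$, which again has the form $1-v$ with $v\in D_F$. The $m_i$ are sums of elements of $T$, so the first claim follows. For the second, take $M=A$.
\end{proof}

For $x\subseteq E$ and $y\in\wh E$ define the ideals
\[I_x=D_{E\setminus x},\qquad N_y=\{a\in A\mid D_ea=0\ \text{for some}\ e\in y\}.\]

\begin{Lemma}\label{l:separate}
Let $J$ be an ideal of $A$, let $F\subseteq E$ and let $a\notin J+D_F$. Then there is a filter $x$ disjoint from $F$ such that $a\notin J+I_x$, but $a\in J+I_x+D_e$ for all $e\in x$.
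\end{Lemma}
\begin{proof}
By Zorn's lemma there is a maximal $F'\supseteq F$ such that $a$ does not belong to $J'=J+D_{F'}$. Put $x=E\setminus F'$, which is non-empty because $D_E=A$. By maximality, $x=\{e\in E\mid a\in J'+D_e\}$, so $x$ is upward closed. Let $e,f\in x$. Since $a\in J'+D_e$, there is $v\in D_e$ with $a-va\in J'$. Also $va\in v(J'+D_f)\subseteq J'+D_{ef}$. Hence $ef\in x$.
\end{proof}

\begin{Cor}\label{c:detect}
If $a\in I_x+N_x$ for every filter $x$ disjoint from $F$, then $a\in D_F$.
\end{Cor}
\begin{proof}
Suppose that $a\notin D_F$, and take $x$ from Lemma~\ref{l:separate} with $J=0$. As $a\in I_x+N_x$, there is $e\in x$ with $D_ea\subseteq I_x$. As $a\in I_x+D_e$, there is $v\in D_e$ with $a-va\in I_x$. Thus $a\in I_x$, a contradiction.
\end{proof}

\begin{Lemma}\label{l:admissible}
Let $x\subseteq y$ be filters such that $D_e\nsubseteq I_x+N_y$ for all $e\in x$. Then the pair $x\subseteq y$ is admissible.
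\end{Lemma}
\begin{proof}
Let $s,t\in S_x$ and $u\in S_y$ with $u\leq s,t$. Let $f\in s\cdot x$ and put $e=(s^*fs)(t^*t)\in x$. Given $a\in D_e$, choose $v\in D_e$ with $va=a$. Then $\alpha_s(v)\alpha_t(a)$ lies in $D_f\cap D_t$, so it equals $\alpha_t(a')$ for some $a'\in D_{t^*ft}$. For $d\in D_{u^*}$, equation~\eqref{eq:restrict} gives
\[\alpha_u(da')=\alpha_u(d)\alpha_s(v)\alpha_t(a)=\alpha_u(dva)=\alpha_u(da).\]
Hence $a-a'\in N_y$. This shows that $D_e\subseteq D_{t^*ft}+N_y$, and so $t^*ft\in x$ by hypothesis. Thus $s\cdot x\subseteq t\cdot x$, and equality follows by symmetry.
\end{proof}

\section{Convolution algebras with coefficients in a partial sheaf of rings}\label{s:conv}

Let $\G$ be an \'etale groupoid. A sheaf of rings on $\G\skel 0$ is a local homeomorphism $p\colon\OO\to\G\skel 0$ whose stalks $\OO_x$ are rings, with continuous ring operations. Recall that a section vanishing at a point vanishes near that point.

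\begin{Def}
A \emph{partial $\G$-sheaf of rings} is a sheaf of rings $\OO$ on $\G\skel 0$ together with an ideal $\OO_\gamma$ of $\OO_{\ran(\gamma)}$ and a ring isomorphism $\theta_\gamma\colon\OO_{\gamma\inv}\to\OO_\gamma$ for each arrow $\gamma$, such that:
\begin{itemize}
\item[(P1)] for a unit $x$, the ideal is the whole stalk $\OO_x$ and $\theta_x$ is the identity;
\item[(P2)] if $\dom(\beta)=\ran(\gamma)$, then $\theta_{\beta\gamma}$ extends the partial map $\theta_\beta\circ\theta_\gamma$;
\item[(P3)] the set $\{(\gamma,a)\mid a\in\OO_{\gamma\inv}\}$ is open in the pullback $\G\skel 1\times_{\dom,p}\OO$, and $(\gamma,a)\mapsto\theta_\gamma(a)$ is continuous on it.
\end{itemize}
We call $\OO$ \emph{global} if $\OO_\gamma=\OO_{\ran(\gamma)}$ for all $\gamma$.
\end{Def}

The \emph{$\G$-sheaves of unital rings} of~\cite{GS} are the global ones with unital stalks and continuous unit section.

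For an open bisection $U$, let $\Gamma_c(U,\OO)$ be the group of maps $f\colon\G\skel 1\to\OO$, with $f(\gamma)\in\OO_\gamma$ for all $\gamma$, that are continuous on $U$ and vanish outside a compact subset of $U$. The set $\supp(f)=\{\gamma\mid f(\gamma)\neq 0\}$ is then compact. It is therefore closed in any open bisection $V$ that contains it, and so
\begin{equation}\label{eq:change}
f\in\Gamma_c(U,\OO)\ \text{and}\ \supp(f)\subseteq V\implies f\in\Gamma_c(V,\OO).
\end{equation}

The \emph{convolution algebra} $\Gamma_c(\G,\OO)$ is the sum of the groups $\Gamma_c(U,\OO)$ over \emph{all} open bisections $U$, with pointwise addition and with the product
\[(fg)(\gamma)=\sum_{\beta\rho=\gamma}\theta_\beta\bigl(\theta_{\beta\inv}(f(\beta))\,g(\rho)\bigr).\]
The sum is finite, since $f$ is non-zero on only finitely many arrows with a given range, and it lies in $\OO_\gamma$ by (P2). We have $\Gamma_c(U,\OO)\Gamma_c(V,\OO)\subseteq\Gamma_c(UV,\OO)$, because multiplication $U\times_{\dom,\ran}V\to UV$ is a homeomorphism and $\G\skel 0$ is Hausdorff. The product is associative when the $\OO_\gamma$ are idempotent, as in~\cite{DE}; in our applications associativity also follows from an isomorphism with $A\rtimes S$. If $\OO$ is global, the summand is $f(\beta)\theta_\beta(g(\rho))$. So for ample groupoids and $\G$-sheaves of unital rings this is the algebra of~\cite{GS}. Note that
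\[(af)(\gamma)=a(\ran(\gamma))f(\gamma)\qquad\text{for}\ a\in\Gamma_c(\G\skel 0,\OO).\]

\begin{Prop}\label{p:Z}
For $f\in\Gamma_c(\G,\OO)$, the set $Z(f)=\ran(\supp(f))$ is compact.
\end{Prop}
\begin{proof}
Write $f=f_1+\cdots+f_n$ with $f_i\in\Gamma_c(U_i,\OO)$. The $Z(f_i)$ are compact and cover $Z(f)$, so it suffices to show that $Z(f)$ is closed. Let $x\notin Z(f)$. Near $x$ we may discard the $f_i$ with $x\notin Z(f_i)$. For the others, $\sigma_i=(\ran|_{U_i})\inv$ is defined near $x$. Group these indices according to the arrow $\sigma_i(x)$. In the group of an arrow $\gamma$ the maps $\sigma_i$ agree near $x$. The sum of the $f_i\circ\sigma_i$ over this group has the value $f(\gamma)=0$ at $x$, and so vanishes near $x$. Hence $f$ vanishes on all arrows with range near $x$.
\end{proof}

Every ring is the convolution algebra of a one-point groupoid, so we must specify which isomorphisms are of interest.

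\begin{Def}[Model]\label{d:model}
A \emph{model} of an action of $S$ on $A$ consists of an \'etale groupoid $\G$, a partial $\G$-sheaf of rings $\OO$, open bisections $U_s$ for $s\in S$, and a ring isomorphism $A\rtimes S\to\Gamma_c(\G,\OO)$ that maps the diagonal onto $\Gamma_c(\G\skel 0,\OO)$ and each $D_s\delta_s$ into $\Gamma_c(U_s,\OO)$. The model is \emph{exact} if each $D_s\delta_s$ is mapped onto $\Gamma_c(U_s,\OO)$.
\end{Def}

In these terms, \cite[Theorem~9.5]{GS} and its proof provide each spectral action with an exact model in which $\G$ is an ample groupoid of germs of $S$, $U_s=U(s)$, and $\OO$ is a $\G$-sheaf of unital rings.

\section{The groupoid of weights}\label{s:weights}

In this section we construct $\G(S)$. A unit of this groupoid is roughly a filter with degrees of membership, together with compatible degrees on all of its translates.

\begin{Def}[Weight]
A \emph{weight} $w$ consists of a filter $y=y(w)$ and a function $w\colon S_y\times E\to[0,1]$ such that, for all $s\in S_y$, $t\in S$ and $e,f\in E$:
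\begin{itemize}
\item[(W1)] $w(s,ef)=\min\{w(s,e),w(s,f)\}$;
\item[(W2)] $w(s,e)=w(t,e)$ if $s\leq t$;
\item[(W3)] $w(ts,tet^*)=w(s,e)$ if $ts\in S_y$ and $e\leq t^*t$;
\item[(W4)] $w(s,e)>0$ if and only if $s^*es\in y$;
\item[(W5)] $w$ takes at most one value in the open interval $(0,1)$.
\end{itemize}
The set of weights is denoted by $X$.
\end{Def}

Put $h_e(w)=w(f,e)$ for any $f\in y(w)$. By (W2) this does not depend on $f$. We have $h_{ef}=\min\{h_e,h_f\}$, and $h_e(w)>0$ if and only if $e\in y(w)$. For $s\in S_{y(w)}$, axiom (W3) gives $w(s,ess^*)=w(s^*s,s^*es)=h_{s^*es}(w)$, and in particular $w(s,ss^*)=h_{s^*s}(w)$. So by (W1),
\begin{equation}\label{eq:min}
\min\{w(s,e),h_{s^*s}(w)\}=h_{s^*es}(w).
\end{equation}

Define $c\colon X\to[0,1]^{S\times E}$ by
\[c_{s,e}(w)=\begin{cases}h_{s^*s}(w)\,w(s,e),&\text{if}\ s\in S_{y(w)}\\ 0,&\text{else.}\end{cases}\]
Since $c_{e,e}=h_e^2$, the map $c$ is injective and does not take the value $0$. We give $X$ the topology induced by $c$. Then the $h_e$ are continuous, and the open sets $X_e=\{w\mid h_e(w)>0\}$ cover $X$. A net $(w_i)$ converges to $w$ if and only if, for all $(s,e)\in S_{y(w)}\times E$, the number $w_i(s,e)$ is eventually defined and tends to $w(s,e)$. Indeed, this condition is clearly necessary. It implies $h_e(w_i)\to h_e(w)$ for all $e$, and so it is sufficient, as $c_{s,e}\leq h_{s^*s}$.

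By the dimension of a locally compact Hausdorff space we mean the covering dimension of its one-point compactification.

\begin{Prop}\label{p:space}
The space $X$ is locally compact, Hausdorff and of dimension at most one. Each set $h_e\inv(1)$ is compact.
\end{Prop}
\begin{proof}
We first show that $X^+=c(X)\cup\{0\}$ is closed in the cube. Suppose that $c(w_i)\to b\neq 0$. Then $h_e(w_i)\to k_e=\sqrt{b_{e,e}}$. The $k_e$ are not all zero, because $b_{s,e}\leq k_{s^*s}$, and so $y=\{e\mid k_e>0\}$ is a filter. For $s\in S_y$, the number $w_i(s,e)$ is eventually defined and tends to $w(s,e)=b_{s,e}/k_{s^*s}$. Axioms (W1)--(W3) and (W5) pass to the limit. So does~\eqref{eq:min}, which then gives (W4). Thus $w$ is a weight and $c(w)=b$. It follows that $X^+$ is compact, and this proves everything except the bound on the dimension.

By (W5), the coordinates of any point of $X^+$ lie in $\{0,1,\tau,\tau^2\}$ for a single $\tau\in[0,1]$. Hence the projection of $X^+$ to finitely many coordinates is a compact subset of a finite union of arcs and points, and has dimension at most one. By compactness, every open cover of $X^+$ is refined by the preimage of an open cover of such a projection. Therefore $\dim X^+\leq 1$.
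\end{proof}

For $t\in S$ and $w\in X_{t^*t}$, define $t\cdot w$ by
\[y(t\cdot w)=t\cdot y(w),\qquad (t\cdot w)(s,e)=w(st,e).\]

\begin{Prop}\label{p:action}
These formulas define an action of $S$ on $X$ by homeomorphisms $X_{t^*t}\to X_{tt^*}$, and
\begin{equation}\label{eq:equiv}
h_{tet^*}(t\cdot w)=h_e(w)\qquad (e\leq t^*t).
\end{equation}
\end{Prop}
\begin{proof}
Let $y=y(w)$. We have $s\in S_{t\cdot y}$ if and only if $st\in S_y$, and each axiom for $t\cdot w$ follows from the same axiom for $w$. Both $s\cdot(t\cdot w)$ and $(st)\cdot w$ are defined exactly when $st\in S_y$, and they are then equal. An idempotent $e$ acts as the identity on $X_e$ by (W2). Continuity follows from the description of convergence. Finally, (W3) gives $h_{tet^*}(t\cdot w)=w(t,tet^*)=w(t^*t,e)=h_e(w)$.
\end{proof}

We put $\G(S)=S\ltimes X$.

A weight with values in $\{0,1\}$ is called a \emph{vertex}. Each filter $y$ underlies exactly one vertex, which is determined by (W4) and which we also denote by $y$. The vertices are the weights with all $c_{s,e}$ in $\{0,1\}$, and $c_{s,e}(y)=1$ if and only if $s^*es\in y$. So $\wh E$ is a closed invariant subspace of $X$, with a basis of open sets
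\begin{equation}\label{eq:basis}
\{y\in\wh E\mid e_0\in y\ \text{and}\ e_1,\ldots,e_n\notin y\}.
\end{equation}
The restriction of $\G(S)$ to $\wh E$ is Paterson's universal groupoid.

For a weight $w$ put $x(w)=\{e\mid h_e(w)=1\}$. This subset of $y(w)$ is a filter or is empty. For $0<\tau\leq 1$, let $w_\tau$ be the weight obtained from $w$ by replacing its value in $(0,1)$, if it has one, by $\tau$.

\begin{Prop}\label{p:path}
The path $\tau\mapsto w_\tau$ is continuous, passes through $w$ and ends at the vertex $w_1=y(w)$. We have $y(w_\tau)=y(w)$ for all $\tau$, and $x(w_\tau)=x(w)$ for $\tau<1$. If $x(w)\neq\emptyset$, then $w_\tau$ tends to the vertex $x(w)$ as $\tau\to 0$.
\end{Prop}
\begin{proof}
Each coordinate $c_{s,e}(w_\tau)$ is one of the functions $0$, $1$, $\tau$, $\tau^2$. By~\eqref{eq:min}, it is the function $1$ if and only if $s^*es\in x(w)$. This gives the continuity and the limit. The other claims are immediate.
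\end{proof}

Next we show that there are enough of these paths.

\begin{Prop}\label{p:edge}
If $x\subseteq y$ is an admissible pair of filters, then there is a weight $w$ with $x(w)=x$ and $y(w)=y$.
\end{Prop}
\begin{proof}
For $s\in S_y$ put
\[x_s=\{e\in E\mid r^*er\in x\ \text{for some}\ r\sim_y s\}.\]
This is the union of the filters $r\cdot x$ with $r\in S_x$ and $r\sim_y s$, and by admissibility these filters coincide. So $x_s$ is empty or is a filter contained in $s\cdot y$. If $f\in y$, then $x_f=x$, as we may take $r\in x$. Define
\[w(s,e)=\begin{cases}1,&\text{if}\ e\in x_s\\ 1/2,&\text{if}\ e\in (s\cdot y)\setminus x_s\\ 0,&\text{else.}\end{cases}\]
All of the axioms except (W3) are now clear, as is the equality $x(w)=x$.

Let $ts\in S_y$ and $e\leq t^*t$. For every $r\in S$ we have $(tr)^*(tet^*)(tr)=r^*er$. Taking $r=s$ shows that $e\in s\cdot y$ if and only if $tet^*\in(ts)\cdot y$. If $u\leq r,s$ with $u\in S_y$, then $tu=tsu^*u$ belongs to $S_y$ and lies below $tr$ and $ts$. Thus $r\sim_y s$ implies $tr\sim_y ts$, and so $e\in x_s$ implies $tet^*\in x_{ts}$. Applying this with $t^*,ts,tet^*$ in place of $t,s,e$, we see that $tet^*\in x_{ts}$ implies $e\in x_{t^*ts}=x_s$. This proves (W3).
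\end{proof}

\section{The sheaf associated to an action}\label{s:sheaf}

In this section and the next, we fix a left s-unital action of $S$ on $A$ and write $\G=\G(S)$. For $w\in X$ put
\[J_w=I_{x(w)}+N_{y(w)},\qquad \OO_w=A/J_w,\qquad [a]_w=a+J_w.\]
For fixed $a\in A$, the set $\{w\mid a\in J_w\}$ is open. Indeed, $a\in J_w$ means that $a=b+a_1+\cdots+a_n$ with $D_eb=0$ and $a_i\in D_{e_i}$, where $h_e(w)>0$ and $h_{e_i}(w)<1$, and these inequalities persist near $w$. Consequently the sets $\{[a]_w\mid w\in W\}$, with $a\in A$ and $W\subseteq X$ open, are a basis for a topology that makes $\OO=\coprod_w\OO_w$ a sheaf of rings on $X$.

Write $\wh a$ for the section $w\mapsto[a]_w$. If $a\in D_e$, then $\wh a$ vanishes outside the compact subset $h_e\inv(1)$ of $X_e$. Hence $a\mapsto\wh a$ is a homomorphism $A\to\Gamma_c(X,\OO)$.

For an arrow $\gamma$, let $\OO_\gamma$ be the image in $\OO_{\ran(\gamma)}$ of the sum of all $D_s$ with $\gamma\in U(s)$. We define $\theta_\gamma\colon\OO_{\gamma\inv}\to\OO_\gamma$ by
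\begin{equation}\label{eq:theta}
\theta_\gamma\Bigl(\sum_i[a_i]_{\dom(\gamma)}\Bigr)=\sum_i[\alpha_{s_i}(a_i)]_{\ran(\gamma)}\qquad(\gamma\in U(s_i),\ a_i\in D_{s_i^*}).
\end{equation}

\begin{Prop}\label{p:sheaf}
The maps $\theta_\gamma$ are well defined and make $\OO$ a partial $\G$-sheaf of rings.
\end{Prop}
\begin{proof}
Let $\gamma\colon w\to w'$, and suppose that $a=\sum_ia_i$ belongs to $J_w$. By Lemma~\ref{l:units},
\[a\in\sum_iD_{s_i^*}J_w\subseteq N_{y(w)}+\sum_i\sum_{f\notin x(w)}D_{s_i^*s_if}.\]
For $f\notin x(w)$, equation~\eqref{eq:equiv} shows that $\alpha_{s_i}(D_{s_i^*s_if})\subseteq I_{x(w')}$. We can therefore alter the $a_i$, without changing either side of~\eqref{eq:theta}, so that $a\in N_{y(w)}$. Choose $u$ below all the $s_i$ with $\gamma\in U(u)$ and $D_{u^*}a=0$. For $d\in D_{u^*}$, equation~\eqref{eq:restrict} gives $\alpha_u(d)\sum_i\alpha_{s_i}(a_i)=\alpha_u(da)=0$. Since $uu^*\in y(w')$, we get $\sum_i\alpha_{s_i}(a_i)\in N_{y(w')}$. So $\theta_\gamma$ is well defined and additive, with inverse $\theta_{\gamma\inv}$.

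Let $\gamma\in U(s)\cap U(t)$, $a\in D_{s^*}$ and $b\in D_{t^*}$. Choose $u\leq s,t$ with $\gamma\in U(u)$. For $d\in D_{u^*}$ we have
\[\alpha_u(d)\alpha_s(a)\alpha_t(b)=\alpha_u(dab)=\alpha_u(d)\alpha_s(ab).\]
Hence $\alpha_s(a)\alpha_t(b)-\alpha_s(ab)\in N_{y(w')}$, and $\theta_\gamma$ is multiplicative.

The stalk $\OO_w$ is the sum of the images of the $D_e$ with $e\in y(w)$, which gives (P1). For (P2), Lemma~\ref{l:units} shows that $\OO_{\beta\inv}$ is left s-unital, so $\OO_{\beta\inv}\cap\OO_\gamma=\OO_{\beta\inv}\OO_\gamma$. This ideal is spanned by the images of the ideals $D_{s^*}\cap D_t=\alpha_t(D_{(st)^*})$ with $\beta\in U(s)$ and $\gamma\in U(t)$. The domain of $\theta_\beta\circ\theta_\gamma$ is thus spanned by classes of elements $a\in D_{(st)^*}$. Both $\theta_\beta\circ\theta_\gamma$ and $\theta_{\beta\gamma}$ send the class of $a$ to that of $\alpha_{st}(a)$. Finally, (P3) holds because~\eqref{eq:theta} is valid, with the same $s_i$ and $a_i$, for all arrows in the open set $\bigcap_iU(s_i)$.
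\end{proof}

\begin{Prop}\label{p:pi}
There is a homomorphism $\pi\colon A\rtimes S\to\Gamma_c(\G,\OO)$ given by
\[\pi(a\delta_s)(\gamma)=\begin{cases}[a]_{\ran(\gamma)},&\text{if}\ \gamma\in U(s)\\ 0,&\text{else.}\end{cases}\]
It maps $D_s\delta_s$ into $\Gamma_c(U(s),\OO)$, and $\pi(a\delta_e)=\wh a$ for $e\in E$ and $a\in D_e$.
\end{Prop}
\begin{proof}
The formula defines an element of $\Gamma_c(U(s),\OO)$, since $\wh a$ has compact support in $X_{ss^*}$. If $u\leq s$ and $a\in D_u$, then $\wh a$ vanishes outside $X_{uu^*}$, so $a\delta_u$ and $a\delta_s$ give the same function. If $\beta\in U(s)$ and $\rho\in U(t)$ are composable, then the product of $\pi(a\delta_s)$ and $\pi(b\delta_t)$ takes the value
\[\theta_\beta\bigl([\alpha_{s^*}(a)b]_{\dom(\beta)}\bigr)=[\alpha_s(\alpha_{s^*}(a)b)]_{\ran(\beta)}\]
at $\beta\rho$. As $U(s)U(t)=U(st)$, it follows that $\pi$ is multiplicative.
\end{proof}

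\begin{Example}\label{ex:interval}
Let $S=\{1,g,e\}$ be a group of order two with a zero $e$ adjoined; this semigroup is a familiar test case, cf.~\cite{BM}. Let $K$ be a field, $M_\infty(K)$ the ring of $\mathbb N\times\mathbb N$ matrices with finitely many non-zero entries, and $A=K1+M_\infty(K)$. Let $\varepsilon\colon A\to K$ be the quotient map. Put $D_1=D_g=A$ and $D_e=M_\infty(K)$, and let every $\alpha_s$ be an identity map.

The sheaf $\OO$ vanishes outside $h_1\inv(1)$, which $h_e$ identifies with $[0,1]$. The stalk is $K$ on $[0,1)$ and $A$ at $1$. Over this interval the only arrow that is not a unit is $[g,0]$. The function $\pi(a\delta_1+b\delta_g)$ takes the values $\varepsilon(a)$ and $\varepsilon(b)$ at the two arrows over $0$, the value $\varepsilon(a+b)$ on $(0,1)$, and the value $a+b$ at $1$. Without the open interval, the values over the two vertices would be independent, and the convolution algebra would be too large.
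\end{Example}

\section{Skew inverse semigroup rings as convolution algebras}\label{s:main}

We now prove that $\pi$ is bijective. The first proposition gives injectivity when $T=\emptyset$.

\begin{Prop}\label{p:inject}
Let $T\subseteq S$ and $\xi\in A\rtimes S$. If $\pi(\xi)$ vanishes outside $\bigcup_{t\in T}U(t)$, then $\xi\in\sum_{t\in T}D_t\delta_t$.
\end{Prop}
\begin{proof}
Write $\xi=\sum_{s\in Q}a_s\delta_s$ with $Q$ finite and $|Q\setminus T|$ minimal, and suppose that $s\in Q\setminus T$. Put $T'=(T\cup Q)\setminus\{s\}$ and
\[F=\{uu^*\mid u\leq s\ \text{and}\ u\leq t\ \text{for some}\ t\in T'\}.\]
Let $y$ be a filter disjoint from $F$. If $ss^*\notin y$, then $[a_s]_y=0$. If $ss^*\in y$, then by~\eqref{eq:germ} the arrow $\gamma_s(y)$ lies in no $U(t)$ with $t\in T'$, and so $[a_s]_y=\pi(\xi)(\gamma_s(y))=0$. Corollary~\ref{c:detect} yields $a_s\in D_F$. But $b\delta_s=b\delta_t$ whenever $u\leq s,t$ and $b\in D_u$. Hence $a_s\delta_s\in\sum_{t\in T'}D_t\delta_t$, contrary to minimality.
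\end{proof}

For surjectivity, we first show that every element of the convolution algebra is constant along the paths of Proposition~\ref{p:path}.

\begin{Prop}\label{p:rigid}
Let $f\in\Gamma_c(\G,\OO)$, $w\in X_{ss^*}$ and $y=y(w)$. Suppose that $f(\gamma_s(y))=[a]_y$. Then $f(\gamma_s(w_\tau))=[a]_{w_\tau}$ for all $0<\tau\leq 1$. Consequently:
\begin{enumerate}
\item if $Z(f)$ contains no vertex, then $f=0$;
\item if $x(w)$ is a filter that does not lie in $Z(f)$, then $a\in J_w$.
\end{enumerate}
\end{Prop}
\begin{proof}
We claim that $\tau\mapsto f(\gamma_s(w_\tau))$ is continuous on $(0,1]$. To prove this we may assume that $f\in\Gamma_c(U,\OO)$ for an open bisection $U$. Fix $\tau_0$. If $w_{\tau_0}$ is not in the closed set $Z(f)$, then the map is zero near $\tau_0$. Otherwise $U$ contains an arrow $\gamma_t(w_{\tau_0})$, and hence contains $\gamma_t(w_\tau)$ for $\tau$ near $\tau_0$. Since $y(w_\tau)$ is constant, \eqref{eq:germ} shows that $\gamma_t(w_\tau)=\gamma_s(w_\tau)$ either for all $\tau$ or for none. In the first case, continuity at $\tau_0$ follows from that of $f|_U$. In the second, $\gamma_s(w_\tau)\notin U$ near $\tau_0$ because $U$ is a bisection, so the map is again zero near $\tau_0$. This proves the claim.

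The difference $f(\gamma_s(w_\tau))-[a]_{w_\tau}$ is therefore locally of the form $[b]_{w_\tau}$ with $b\in A$. It vanishes at $\tau=1$, and hence near $1$. For $\tau<1$ we have $J_{w_\tau}=J_w$, so on $(0,1)$ the difference is a locally constant function with values in $A/J_w$. By connectedness it is zero.

For (1), take $a=0$, and note that every arrow has the form $\gamma_s(w)$. For (2), Propositions~\ref{p:Z} and~\ref{p:path} give $w_\tau\notin Z(f)$ for small $\tau$, whence $a\in J_{w_\tau}=J_w$.
\end{proof}

We regard $\Gamma_c(\G,\OO)$ as a left $A$-module by $af=\wh af$. The next result takes the place of partitions of unity.

\begin{Prop}\label{p:key}
Let $f\in\Gamma_c(\G,\OO)$ and $F\subseteq E$. Suppose that every filter in $Z(f)\cap\wh E$ meets $F$. Then $f=vf$ for some $v\in D_F$.
\end{Prop}
\begin{proof}
Let $\gamma=\gamma_s(y)$ be an arrow whose range $y$ is a vertex, and let $f(\gamma)=[a]_y$. We claim that $a\in D_F+I_y+N_y$. If not, apply Lemma~\ref{l:separate} to the ideal $N_y$ and the set $F\cup(E\setminus y)$. We obtain a filter $x\subseteq y$, disjoint from $F$, such that $a\notin I_x+N_y$ but $a\in I_x+N_y+D_e$ for all $e\in x$. In particular, $D_e\nsubseteq I_x+N_y$ for $e\in x$. By Lemma~\ref{l:admissible} and Proposition~\ref{p:edge}, there is a weight $w$ with $x(w)=x$ and $y(w)=y$. Since $x$ is disjoint from $F$, it is not in $Z(f)$. Proposition~\ref{p:rigid}(2) now gives $a\in J_w=I_x+N_y$, a contradiction.

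Thus, for each vertex $y$, the finitely many non-zero values of $f$ on $\ran\inv(y)$ lie in $D_F\OO_y$. By Lemma~\ref{l:units} there is $v\in D_F$ with $y\notin Z((1-v)f)$. So the compact sets $Z((1-v)f)\cap\wh E$, with $v\in D_F$, have empty intersection. Choose $v_1,\ldots,v_n$ for which the intersection is already empty, and then choose $v\in D_F$ with $vv_i=v_i$ for all $i$. As $1-v=(1-v)(1-v_i)$, we have $Z((1-v)f)\subseteq Z((1-v_i)f)$ for all $i$. Hence $Z((1-v)f)$ contains no vertex, and $(1-v)f=0$ by Proposition~\ref{p:rigid}(1).
\end{proof}

\begin{Prop}\label{p:surject}
The homomorphism $\pi$ is surjective.
\end{Prop}
\begin{proof}
Let $f\in\Gamma_c(\G,\OO)$ and let $y$ be a vertex. There are finitely many $\gamma\in\ran\inv(y)$ with $f(\gamma)\neq 0$. Each such value is a sum of classes $[a]_y$ with $a\in D_s$ and $\gamma\in U(s)$. Adding up the corresponding $a\delta_s$, we get $\xi\in A\rtimes S$ with $y\notin Z(f-\pi(\xi))$. By Proposition~\ref{p:Z}, we can therefore cover $Z(f)\cap\wh E$ by finitely many sets $W_j$ of the form~\eqref{eq:basis}, each of which is disjoint from some $Z(f-\pi(\xi))$.

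Let $E_0$ be the finite subsemilattice of $E$ generated by the idempotents that define the $W_j$. For $e\in E_0$, let $Y_e$ be the set of filters $y$ such that $e$ is the least element of $y\cap E_0$. Either $Y_e$ is contained in some $W_j$, or it is disjoint from all of them and hence from $Z(f)$. In both cases there is $\xi_e\in A\rtimes S$ with
\begin{equation}\label{eq:strata}
Y_e\cap Z(f-\pi(\xi_e))=\emptyset.
\end{equation}

Consider the lower sets $F$ of $E_0$ for which there is $\xi\in A\rtimes S$ such that every vertex in $Z(f-\pi(\xi))$ meets $F$. The set $E_0$ is one of them, with $\xi=0$. Choose a minimal such $F$. Replacing $f$ by $f-\pi(\xi)$ and each $\xi_e$ by $\xi_e-\xi$, we may assume that $\xi=0$. If $F=\emptyset$, then $f=0$ by Proposition~\ref{p:rigid}(1), and we are done.

Otherwise, let $e$ be maximal in $F$ and put $F'=F\setminus\{e\}$. By Proposition~\ref{p:key}, we have $f=(v+v')f$ with $v\in D_e$ and $v'\in D_{F'}$. Put
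\[g=f-\pi((v\delta_e)\xi_e)=v(f-\pi(\xi_e))+v'f.\]
Let $y$ be a filter disjoint from $F'$, so that $[v']_y=0$. If $e\notin y$, then also $[v]_y=0$. If $e\in y$, then the least element of $y\cap E_0$ lies in $F\setminus F'$, so $y\in Y_e$ and~\eqref{eq:strata} applies. In either case $y\notin Z(g)$. Thus every vertex in $Z(g)$ meets the lower set $F'$, contradicting the choice of $F$.
\end{proof}

\begin{Thm}\label{t:main}
Let $S$ be an inverse semigroup. The \'etale groupoid $\G(S)$ has a locally compact Hausdorff unit space $X$ of dimension at most one. For every left s-unital action of $S$ on a ring $A$, the map
\[\pi\colon A\rtimes S\longrightarrow\Gamma_c(\G(S),\OO)\]
is a ring isomorphism, where $\OO$ is the partial $\G(S)$-sheaf of rings of Section~\ref{s:sheaf}. It maps $D_s\delta_s$ onto $\Gamma_c(U(s),\OO)$ for each $s\in S$, and the diagonal onto $\Gamma_c(X,\OO)$. Moreover, $a\mapsto\wh a$ is an isomorphism $A\to\Gamma_c(X,\OO)$. In particular, every action on ideals with local units has an exact model.
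\end{Thm}
\begin{proof}
The first statement is Proposition~\ref{p:space}. The homomorphism $\pi$ is injective by Proposition~\ref{p:inject} with $T=\emptyset$, and surjective by Proposition~\ref{p:surject}. Proposition~\ref{p:inject} with $T=\{s\}$ and with $T=E$ then identifies the preimages of $\Gamma_c(U(s),\OO)$ and of $\Gamma_c(X,\OO)$. The image of the diagonal is $\{\wh a\mid a\in A\}$, and $a\mapsto\wh a$ is injective by Corollary~\ref{c:detect} with $F=\emptyset$.
\end{proof}

\begin{Rmk}
Suppose that the action is spectral, and let $1_e$ be the identity of $D_e$. If $e\in y(w)$, then $(1-1_e)A\subseteq N_{y(w)}$, so $[1_e]_w$ is the identity of $\OO_w$. Hence $\OO$ is a $\G(S)$-sheaf of unital rings. Also $\OO_w=0$ unless $x(w)=y(w)$, which by~\eqref{eq:min} forces $w$ to be a vertex. The vertices with non-zero stalk are the characters of the generalized Boolean algebra generated by the $1_e$, and the stalks there are the Pierce stalks. So Theorem~\ref{t:main} reduces to~\cite[Theorem~9.5]{GS}, in the form described in the closing remark of that paper.
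\end{Rmk}

\section{Ample models and global models}\label{s:sharp}

We first determine how far the result of~\cite{GS} extends if its conclusion is left unchanged. A ring has \emph{central local units} if each of its elements is fixed by multiplication by some central idempotent.

\begin{Thm}\label{t:ample}
An action has an exact model with $\G$ ample and $\OO$ a $\G$-sheaf of unital rings if and only if every $D_e$ has central local units.
\end{Thm}
\begin{proof}
In such a model, $D_e\cong\Gamma_c(U_e,\OO)\subseteq\Gamma_c(\G\skel 0,\OO)$. By~\eqref{eq:change} this ring is $\Gamma_c(U_e\cap\G\skel 0,\OO)$. The unit sections over the compact open subsets of $U_e\cap\G\skel 0$ are central local units for it.

Conversely, suppose that the $D_e$ have central local units. Recall that a central idempotent of an ideal of $A$ is central in $A$. Let $S'$ be the set of pairs $(p,s)$ with $s\in S$ and $p$ a central idempotent of $D_s$. Let $\alpha_{(p,s)}$ be the restriction of $\alpha_s$ with range $Ap$. Isomorphisms between unital ideals of $A$ are closed under composition and inversion. Hence the pairs $(\alpha_{(p,s)},s)$ form an inverse semigroup under the componentwise product, and we identify it with $S'$. Its order is given by $(p,s)\leq(q,t)$ if $p=pq$ and $s\leq t$, and its action on $A$ is spectral.

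The homomorphism $A\rtimes S'\to A\rtimes S$ given by $a\delta_{(p,s)}\mapsto a\delta_s$ is bijective. Its inverse sends $a\delta_s$ to $a\delta_{(p,s)}$ for any central idempotent $p$ of $D_s$ with $a\in Ap$. This is well defined because these $p$ form a directed set, and because $(p,u)\leq(p,s)$ for $u\leq s$ and $p\in D_u$. Now take the exact model of the action of $S'$ given by~\cite[Theorem~9.5]{GS}, and put $U_s=\bigcup_pU(p,s)$. The union is directed. So $U_s$ is an open bisection, and $\Gamma_c(U_s,\OO)=\bigcup_p\Gamma_c(U(p,s),\OO)$ is the image of $D_s\delta_s$.
\end{proof}

The next three results rule out all models of the stated kind, whether exact or not. In each of them $S$ is a monoid and $A$ is a unital algebra over an arbitrary field $K$. Given a model, we identify $A\rtimes S$ with $\Gamma_c(\G,\OO)$, and $A$ with the diagonal $\Gamma_c(\G\skel 0,\OO)$. The first result shows that dimension one is best possible.

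\begin{Prop}\label{p:not.ample}
The action in Example~\ref{ex:interval} has no model with $\G$ ample, and no model with $\G\skel 1$ Hausdorff.
\end{Prop}
\begin{proof}
The map $\varepsilon$ induces a surjection of $A\rtimes S$ onto the group algebra of $\{1,g\}$ that takes $A$ to $K$. So $\delta_g=1\delta_g$ is not in $A$. By~\eqref{eq:change}, it suffices to show that $\supp(\delta_g)\subseteq\G\skel 0$ in a model of either kind.

Suppose that $\G$ is ample. Two units with non-zero stalks would have disjoint compact open neighborhoods, giving two non-zero ideals of $A$ with zero product. Since $A$ is prime, exactly one unit $x$ has a non-zero stalk. If $0\neq a\in D_e$, then $a=a\delta_g\in\Gamma_c(U_g,\OO)$ is non-zero at $x$, so $x\in U_g$. As $U_g$ is a bisection, $\supp(\delta_g)\subseteq\{x\}$.

Suppose that $\G\skel 1$ is Hausdorff. Then $\G\skel 0$ is clopen, so the restriction $b$ of $\delta_g$ to $\G\skel 0$ lies in $A$. From $a\delta_g=a$ we get $ab=a$ for all $a\in D_e$, whence $b=1$. If $\delta_g(\gamma)\neq 0$, then $\delta_g=b\delta_g$ gives $b(\ran(\gamma))\neq 0$. So $U_g$ contains both $\gamma$ and $\ran(\gamma)$, and $\gamma$ is a unit.
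\end{proof}

The second result shows that the theorem of~\cite{GS} fails for ideals with local units, even if one allows all \'etale groupoids and non-unital stalks.

\begin{Thm}\label{t:not.global}
There is an action of a finite inverse monoid on a unital ring, whose ideals have local units, that has no model with $\OO$ global.
\end{Thm}
\begin{proof}
For a subalgebra $B$ of $M_3(K)$, let $C(B)$ be the ring of sequences in $M_3(K)$ that are eventually constant with limit in $B$. Let $p_1,p_2,p_3$ be the diagonal matrix units and let $B_0$ be their span. For $j\in\{1,3\}$, let $B_j$ be the commutant of $p_j$, so that $B_1=K\times M_2(K)$ and $B_3=M_2(K)\times K$. Put $A_i=C(B_i)$ and $A=A_0\times A_1\times A_3$. For $j\in\{1,3\}$, the ring $C(Kp_j)$ is an ideal of both $A_j$ and $A_0$. Let $s_j$ be the identity map from its copy in $A_j$ to its copy in $A_0$, and let $S$ be the inverse monoid of partial bijections of $A$ generated by $s_1$ and $s_3$. Each $s\neq 1$ in $S$ identifies two ideals of $A$ that are copies of one of $0$, $C(0)$, $C(Kp_1)$, $C(Kp_3)$. So $S$ is finite and acts on ideals with local units.

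Suppose that there is a model with $\OO$ global. Write $U_j=U_{s_j}$ and $V_j=\ran(U_j)$. For $b\in A$ and $f\in\Gamma_c(U_j,\OO)$, define sections $b^{(j)}$ and $\overline f$ over $V_j$ by
\[b^{(j)}(\ran(\gamma))=\theta_\gamma(b(\dom(\gamma))),\qquad \overline f(\ran(\gamma))=f(\gamma)\qquad(\gamma\in U_j).\]
We extend compactly supported sections by zero, so that $\overline f\in A$. The map $f\mapsto\overline f$ is injective, and $\overline{af}=a\overline f$ and $\overline{fb}=\overline f\,b^{(j)}$ for $a,b\in A$. Every element of $D_{s_j}$ is supported in $V_j$, because $D_{s_j}=(D_{s_j}\delta_{s_j})(D_{s_j^*}\delta_{s_j^*})$.

Let $P_i\in A_0$ be the constant sequence $p_i$, so that $P_j\in D_{s_j}$ for $j\in\{1,3\}$. Regard $B_j$ as the constant sequences in $A_j$. For matrix units $b\in B_3$ and $c\in B_1$, consider the section
\[m(b,c)=P_1\,b^{(3)}P_2\,c^{(1)}P_3\]
over $V_1\cap V_3$. It vanishes outside the compact subset $\supp(P_1)\cap\supp(P_3)$ of $V_1\cap V_3$. Therefore it belongs to $A$, and hence to $P_1AP_3$. As $p_1B_0p_3=0$, each of the finitely many $m(b,c)$ is an eventually zero sequence in $A_0$. We shall reach a contradiction by computing its entries.

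Let $z_n\in A_0$ be the sequence with the identity matrix in place $n$ and zero elsewhere, and identify $z_nA$ with $M_3(K)$. The central idempotent $z_n$ lies in $D_{s_j}$. It commutes with every section $\sigma$ over $V_j$, since $z_n\sigma$ and $\sigma z_n$ belong to $A$ and so both equal $z_n\sigma z_n$. Put $v_{j,n}=\overline{z_n\delta_{s_j}}\in z_nA$. For $0\neq a\in z_nA$ we have $av_{j,n}=\overline{a\delta_{s_j}}\neq 0$, so the matrix $v_{j,n}$ is invertible. For $b\in B_j$ we have $(z_n\delta_{s_j})b=b'\delta_{s_j}$, where $b'\in z_nA$ is the matrix $b$. Applying the bar gives
\[z_nb^{(j)}=v_{j,n}\inv\, b\,v_{j,n}\quad\text{in}\ M_3(K).\]
Furthermore, $\overline{P_j\delta_{s_j}}$ lies in $P_jA$ and its $n$th entry is $p_jv_{j,n}$. Hence $p_jv_{j,n}\in Kp_j$ for all large $n$.

Fix such an $n$. The last row of $v_{3,n}$ is $(0,0,*)$, so $v_{3,n}$ is block triangular with an invertible upper left $2\times 2$ block. The upper left block of $v_{3,n}\inv bv_{3,n}$ therefore runs through $M_2(K)$ as $b$ runs through $B_3$. So for some matrix unit $b\in B_3$, the $(1,2)$ entry of $z_nb^{(3)}$ is non-zero. In the same way, the first row of $v_{1,n}$ is $(*,0,0)$, and for some matrix unit $c\in B_1$ the $(2,3)$ entry of $z_nc^{(1)}$ is non-zero. Then $z_nm(b,c)\neq 0$. Since such $b,c$ exist for every large $n$, we have a contradiction.
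\end{proof}

The third result concerns the hypothesis of Theorem~\ref{t:main}.

\begin{Prop}\label{p:idempotent}
There is an action on idempotent ideals of a finite-dimensional algebra that has no model.
\end{Prop}
\begin{proof}
Let $P\subseteq M_3(K)$ be the span of the matrix units $E_{12},E_{22},E_{23},E_{13}$. Then $P^2=P$, and $z=E_{13}$ annihilates $P$ on both sides. Take three copies $P_i$ of $P$, with corresponding elements $z_i$. Let $A$ be the unitization over $K$ of
\[(P_1\oplus P_2\oplus P_3)/K(z_1+z_2+z_3).\]
The $P_i$ embed in $A$ as ideals with pairwise zero intersections. Put $g_1=(1,0)$, $g_2=(0,1)$ and $g_3=(-1,-1)$; any two of these generate $\mathbb Z^2$. The cosets of the subgroups $0$, $\mathbb Zg_i$ and $\mathbb Z^2$ form an inverse monoid $S$ under addition, ordered by reverse inclusion. Let these cosets act by the identity maps of $A$, $P_i$ and $0$, respectively. Write $\delta_g$ for $1\delta_{\{g\}}$.

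Let $\rho\colon A\to K^2$ be the linear map that sends $z_i$ to $g_i$ and kills $1$ and the other matrix units. The formula $a\delta_s\mapsto\det(\rho(a),g)$, for any $g\in s$, defines an additive map $A\rtimes S\to K$. It vanishes on $A$ and sends $z_1\delta_{g_2}$ to $1$. Hence $z_1\delta_{g_2}\notin A$.

Suppose that there is a model, and let $x$ be a unit. The functions that vanish on $\ran\inv(x)\setminus\{x\}$ form a subring $R_x$ containing $A$. If $z_1(x)=0$, then $z_1\delta_{g_2}\in R_x$. If $z_1(x)\neq 0$, then $z_i(x)\neq 0$ for at least two indices $i$. For such an $i$, the equality $z_i\delta_{\pm g_i}=z_i$ shows that $x\in U_{\{\pm g_i\}}$, whence $\delta_{\pm g_i}\in R_x$. So $R_x$ contains every $\delta_g$, and again $z_1\delta_{g_2}\in R_x$. Thus $z_1\delta_{g_2}$ is supported on $\G\skel 0$, and it lies in $A$ by~\eqref{eq:change}. This is a contradiction.
\end{proof}

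\begin{Rmk}
For ample groupoids, \cite[Theorem~7.1]{GS} shows conversely that every convolution algebra of a $\G$-sheaf of unital rings is a skew inverse semigroup ring. This direction does not extend to dimension one without further conditions. On the space $[0,1)$, take the sheaf with stalk $\mathbb Z$ at $0$ and $\mathbb Z/2\mathbb Z$ elsewhere, glued by reduction. Its ring of compactly supported sections is $2\mathbb Z$, which is not idempotent, whereas every $A\rtimes S$ is.
\end{Rmk}

\end{document}
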